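\documentclass[english]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ps}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\w}{wind}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\inter}{int}

\title[Embedding of Toeplitz operators without a model]
{Embedding of Toeplitz operators with smooth symbols: a proof without model theory}
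\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fricain, Grivaux, Ostermann and Yakubovich proved that a Toeplitz operator $T_F$
with a suitable smooth symbol embeds into a $C_0$-semigroup on $H^p$,
$1<p<\infty$, whenever $0$ lies in the unbounded component of the complement of
the interior of its spectrum. Their proof rests on Yakubovich's similarity model.
We give a short proof from textbook results, in which the model is replaced by
one estimate comparing the resolvent of $T_F$ with multiplication by
$1/(F-\lambda)$. The argument needs no sign condition on the winding numbers of
$F$, and it applies to symbols of class $C^{1+\eps}$ for every $\eps>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the embedding problem for Toeplitz operators on the
Hardy spaces $H^p$, $1<p<\infty$. A \emph{$C_0$-semigroup} on a Banach space is a
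family $(T_t)_{t\ge0}$ of bounded operators such that $T_0=I$, $T_{t+s}=T_tT_s$,
and $T_t\to I$ strongly as $t\to0^+$. An operator is \emph{embeddable} if it is
the element $T_1$ of such a family. The problem of recognizing embeddable
operators was raised by Eisner \cite{Eisner}.

\par\smallskip
Let $P_+$ be the Riesz projection on the unit circle $\T$, and let
$T_Fu=P_+(Fu)$, $u\in H^p$, be the Toeplitz operator with continuous symbol $F$.
We write $\w_F(\lambda)$ for the winding number of $F$ around a point
$\lambda\notin F(\T)$, and $q$ for the exponent conjugate to $p$. We shall use two
assumptions on the symbol:
\begin{enumerate}
\item[(A1)] $F$ is of class $C^{1+\eps}$ for some $\eps\in(0,1)$, and $F'$ has no
zero on $\T$;
\par\smallskip
\item[(A2)] the set $\mathcal O$ of points having more than one preimage under $F$
is finite.
\end{enumerate}
Our purpose is to give a direct proof of the following result.

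\begin{restatable}{Theorem}{ThEmbedding}\label{Th:embedding}
Let $1<p<\infty$, and let $F$ satisfy \textup{(A1)} and \textup{(A2)}. Assume that
the unbounded component of $\C\setminus\inter\sigma(T_F)$ contains $0$. Then $T_F$
is embeddable into a $C_0$-semigroup on $H^p$.
\end{restatable}

This contains the main theorem of Fricain, Grivaux, Ostermann and Yakubovich
\cite{FGOY}, which is the second theorem stated in their introduction. Their
hypotheses (H1), (H2) and (H3bis) consist of (A1), (A2) and two further
requirements: that $\eps>\max(1/p,1/q)$, and that $\w_F$ does not change sign.

\par\smallskip
As in \cite{FGOY}, the semigroup is obtained by applying the functions $\lambda^t$
to $T_F$. The difficulty is that these functions need not be analytic near the
spectrum. The point $0$ may lie on the curve $F(\T)$, or in a hole of the spectrum
which touches the unbounded component of the resolvent set at a point of tangency.
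In \cite{FGOY} this is overcome by a theorem of Yakubovich \cite{Yak91} (see also
\cite{Yak89,Yak96}): $T_F$ or its adjoint is similar to multiplication by $\lambda$
on a space of tuples of Smirnov class functions, linked by boundary relations.
Embeddability follows quickly from this model, but the model is a deep result. Its
proof uses quasiconformal mappings, and its $H^p$ version is the object of
\cite[Appendix B]{FGO}. We know of no earlier proof of the embedding theorem that
avoids it. The sectorial methods of \cite[Section 8]{FGOY} do avoid it, but they
require a sector or a disk outside the spectrum with $0$ on its boundary, lying in
the unbounded component of the resolvent set.

\par\smallskip
We replace the model by an inequality for the ordinary Dunford calculus. In its
statement, $\ps{\cdot,\cdot}$ is the duality \eqref{eq:bracket} between $L^p$ and
$L^q$, and $m$ is the normalized Lebesgue measure on $\T$.

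\begin{restatable}{Theorem}{ThDomination}\label{Th:domination}
Let $1<p<\infty$, and let $F$ satisfy \textup{(A1)}. For all $u\in H^p$ and
$v\in L^q$ there is a function $\omega\ge0$ on $\T$, with
$\|\omega\|_1\le C_{F,p}\|u\|_p\|v\|_q$, such that
\[
|\ps{g(T_F)u,v}|\le\int_\T|g\circ F|\,\omega\dd m
\]
for every function $g$ analytic on a neighborhood of $\sigma(T_F)$.
\end{restatable}

Theorem \ref{Th:embedding} follows from this by dominated convergence. To prove
Theorem \ref{Th:domination}, we divide $F-\lambda$ by a polynomial whose roots are
the zeros of tangent-line approximations of $F-\lambda$. The quotient has
Wiener--Hopf factors which stay bounded in $C^\eps$ as $\lambda$ approaches the
curve. The difference between $(T_F-\lambda)^{-1}u$ and $u/(F-\lambda)$ is then
controlled by non-tangential maximal functions. Only points $\lambda$ outside the
spectrum occur. This is why we need no eigenvectors, no function spaces on the
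spectrum, and no condition on the sign of $\w_F$.

\par\smallskip
Several ideas come from earlier work. Splitting off from $F-\lambda$ the factors
attached to the local inverses of $F$ is part of Yakubovich's construction
\cite{Yak91,FGO}. There $F$ is first extended off the circle, whereas we use an
explicit linear formula. Wiener--Hopf factorization is a classical way to estimate
Toeplitz resolvents; see Peller \cite{Peller} and Golinskii, Kupin and Vishnyakova
\cite{GKV}, who also compare the resolvent with $T_{1/(F-\lambda)}$. Writing a
functional calculus as an area integral goes back to Dyn'kin \cite{Dynkin}, and
Lemma \ref{lem:approx} is Vitushkin's localization device (see \cite{Gamelin}). Our
contribution is the estimate of Proposition \ref{prop:resolvent}, with its
elementary proof, and the observation that it suffices.

\par\medskip
Section \ref{sec:reminders} lists the classical facts that we use. We factor
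$F-\lambda$ in Section \ref{sec:factor}, prove Theorem \ref{Th:domination} in
Section \ref{sec:resolvent}, and deduce Theorem \ref{Th:embedding} in
Section \ref{sec:semigroup}.

\section{Reminders and notation}\label{sec:reminders}

\subsection{Semigroups and Toeplitz operators}
Strong continuity will come from the following standard result.

\begin{theorem}[{\cite[Th.~I.5.8]{EN}}]\label{th:weak}
Let $(T_t)_{t\ge0}$ be bounded operators on a Banach space with $T_0=I$ and
$T_{t+s}=T_tT_s$. If $t\mapsto T_t$ is continuous on $[0,\infty)$ for the weak
operator topology, then $(T_t)_{t\ge0}$ is a $C_0$-semigroup.
\end{theorem}

We view $H^p$ as a closed subspace of $L^p=L^p(\T,m)$, and put $P_-=I-P_+$. The
dual of $L^p$ is identified with $L^q$ by
\begin{equation}\label{eq:bracket}
\ps{f,v}=\frac1{2i\pi}\int_\T f(z)v(z)\dd z,
\qquad\text{so that}\qquad \ps{P_-f,v}=\ps{f,P_+v}.
\end{equation}
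The spectrum of $T_F$ is (see \cite[Ch.~2]{BS})
\[
\sigma:=\sigma(T_F)=F(\T)\cup\{\lambda\notin F(\T)\,;\ \w_F(\lambda)\ne0\}.
\]
In particular $\partial\sigma\subseteq F(\T)$. We denote by $\Hol(\sigma)$ the
algebra of functions analytic on a neighborhood of $\sigma$. For a function on
$\T$, a prime denotes the derivative with respect to $z$ along the circle.

\subsection{Cauchy integrals}
Let $C^\eps$ be the Banach algebra of $\eps$-H\"older functions on $\T$, normed by
the sum of the supremum norm and the H\"older seminorm. By the theorems of M.~Riesz
and Privalov, $P_+$ is bounded on $L^s$ for $1<s<\infty$ and on $C^\eps$ for
$0<\eps<1$ \cite[Ch.~III]{Garnett}. Fix an aperture $A>1$. For $f\in L^1$,
$\tau\in\T$ and $w\notin\T$, set
\begin{gather*}
\mathcal Cf(w)=\frac1{2i\pi}\int_\T\frac{f(z)}{z-w}\dd z,\qquad
\mathcal If(\tau)=\int_\T|z-\tau|^{\eps-1}|f(z)|\dd m(z),\\
\Gamma(\tau)=\{w\in\C\,;\ |w-\tau|<A\dist(w,\T)\},\qquad
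f^*(\tau)=\mathcal If(\tau)+\sup_{\Gamma(\tau)}|\mathcal Cf|.
\end{gather*}
With constants depending only on $s$, $\eps$ and $A$, we have
\begin{equation}\label{eq:maximal}
\|\mathcal If\|_s\le C\|f\|_s\quad(1\le s<\infty),\qquad
\|f^*\|_s\le C\|f\|_s\quad(1<s<\infty).
\end{equation}
The first inequality holds because $\mathcal If$ is the convolution of $|f|$ with an
integrable kernel. The second one then follows from the Hardy--Littlewood theorem,
by which the non-tangential maximal operator is bounded from $H^s$ into $L^s$
\cite[Ch.~II]{Garnett}. It is applied to $P_+f$ for the points $w$ inside the unit
disk $\D$, and to $\overline{P_-f}$, after the reflection $w\mapsto1/\overline w$,
for the points outside.

\begin{lemma}\label{lem:cauchy}
Let $k\in C^\eps$ and $f\in L^s$, $1<s<\infty$. Then
\[
|\mathcal C(kf)(w)|\le(A+1)\|k\|_{C^\eps}f^*(\tau)
\quad\text{for every }\tau\in\T\text{ and }w\in\Gamma(\tau),
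\]
and $|P_+(kf)|\le(A+1)\|k\|_{C^\eps}f^*$ almost everywhere on $\T$.
\end{lemma}

\begin{proof}
Write $\mathcal C(kf)=k(\tau)\mathcal Cf+\mathcal C((k-k(\tau))f)$. Since
$|z-\tau|\le(A+1)|z-w|$ for $z\in\T$, the modulus of the last term at $w$ is at most
$(A+1)\|k\|_{C^\eps}\mathcal If(\tau)$. The second assertion follows by letting $w$
tend to $\tau$ along the radius.
\end{proof}

Finally, let $\mathrm dS$ be the area measure. For a bounded measurable function
$h$ with compact support in $\C$, the function
\[
\mathcal Kh(\mu)=\frac1\pi\int_\C\frac{h(\lambda)}{\mu-\lambda}\dd S(\lambda)
\]
is continuous and satisfies $\dbar\mathcal Kh=h$ in the sense of distributions. If
$h$ is also smooth, then $h=\mathcal K(\dbar h)$, which is the Cauchy--Green
formula.

\section{A uniform factorization of the symbol}\label{sec:factor}

From now on $F$ satisfies (A1). Fix $\lambda_0\in F(\T)$. Since $F'$ does not
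vanish, $\lambda_0$ has finitely many preimages $\xi_1,\dots,\xi_N$. In this section
and the next, $a\lesssim b$ means that $a\le Cb$, where $C$ may depend on $F$, $p$,
$\lambda_0$ and the choices made below, but not on $\lambda$, $z$, $u$ or $v$. We
write $a\asymp b$ when $a\lesssim b\lesssim a$.

\subsection{Approximate zeros}
We first choose an axis over which all the branches of the curve through
$\lambda_0$ are graphs. Let $x(\lambda)=\operatorname{Re}(\gamma\lambda)$, where
$\gamma\in\T$ is such that $(x\circ F)'$ vanishes at none of the points $\xi_j$.
Only finitely many $\gamma$ are excluded. There are $c>0$ and disjoint closed arcs
$J_j$ centered at $\xi_j$ on which $|(x\circ F)'|\ge c$. Shrinking the arcs, we
have for all $z,\tau\in J_j$
\begin{equation}\label{eq:arcs}
\begin{gathered}
|x(F(z))-x(F(\tau))|\ge c|z-\tau|,\\
|F(z)-F(\tau)-F'(\tau)(z-\tau)|\le\tfrac c2|z-\tau|.
\end{gathered}
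\end{equation}
For $\lambda$ close to $\lambda_0$, define $\tau_j\in J_j$, $z_j\in\C$ and a
polynomial $Q$ by
\[
x(F(\tau_j))=x(\lambda),\qquad
z_j=\tau_j+\frac{\lambda-F(\tau_j)}{F'(\tau_j)},\qquad
Q(z)=\prod_{j=1}^N(z-z_j).
\]
It will be important that \emph{$\tau_j$ depends only on the real number
$s=x(\lambda)$}, and that $s\mapsto\tau_j(s)$ is a bi-Lipschitz $C^1$ change of
variable.

Both $\tau_j$ and $z_j$ tend to $\xi_j$ as $\lambda\to\lambda_0$. Hence we can fix an
open disk $V$ centered at $\lambda_0$ so small that, for $\lambda\in V$,
\begin{equation}\label{eq:separation}
\begin{gathered}
|z_j-z_k|\gtrsim1\ \text{ for }j\ne k,\qquad
|z-z_j|\gtrsim1\ \text{ on }\T\setminus J_j,\\
|F-\lambda|\gtrsim1\ \text{ on }\T\setminus(J_1\cup\dots\cup J_N).
\end{gathered}
\end{equation}

\subsection{The factorization}

\begin{lemma}\label{lem:factor}
Let $\lambda\in V\setminus\sigma$, and let $n$ be the number of points $z_j$ lying
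in $\D$.
\begin{enumerate}
\item[\textup{(i)}] We have $z_j\notin\T$, and $|z-\tau_j|\lesssim|z-z_j|$ for every
$z\in\T$.
\item[\textup{(ii)}] There are functions $\varphi,\psi$ with
$\|\varphi\|_{C^\eps}+\|\psi\|_{C^\eps}\lesssim1$ such that
\[
\frac1{F-\lambda}=\frac{\varphi\psi}Q,\qquad
\varphi,\ \frac1\varphi\in H^\infty,\qquad
\widehat\psi(k)=0\ \text{ for }k>n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in J_j$ we have
\[
F(z)-\lambda=F'(\tau_j)(z-z_j)+r(z),\qquad
r(z)=F(z)-F(\tau_j)-F'(\tau_j)(z-\tau_j).
\]
By \eqref{eq:arcs} and the definition of $\tau_j$,
$|F(z)-\lambda|\ge c|z-\tau_j|\ge2|r(z)|$. Therefore
\[
|z-z_j|\asymp|F(z)-\lambda|\gtrsim|z-\tau_j|\quad\text{on }J_j.
\]
Together with \eqref{eq:separation}, this proves (i), and shows that the $C^1$
function $G=(F-\lambda)/Q$ satisfies $|G|\asymp1$ on $\T$.

By (A1), $|r'(z)|\lesssim|z-\tau_j|^\eps$ and $|r(z)|\lesssim|z-\tau_j|^{1+\eps}$.
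Hence, on $J_j$,
\[
\left|\left(\frac{F-\lambda}{z-z_j}\right)'\right|
\le\frac{|r'(z)|}{|z-z_j|}+\frac{|r(z)|}{|z-z_j|^2}\lesssim|z-\tau_j|^{\eps-1}.
\]
Using \eqref{eq:separation} again, we get
$|G'(z)|\lesssim\sum_j|z-\tau_j|^{\eps-1}$ on $\T$.

As $\lambda\notin\sigma$, the winding number of $F-\lambda$ around $0$ is zero,
while that of $Q$ is $n$. So $z^nG=e^f$ for some $f\in C^1(\T)$ with
$|f(1)|\lesssim1$, and $|f'(z)|\lesssim\sum_j|z-\tau_j|^{\eps-1}$. The integral of
this bound over any arc of length $\ell$ is $\lesssim\ell^\eps$, so
$\|f\|_{C^\eps}\lesssim1$. By Privalov's theorem, $\varphi=e^{-P_+f}$ and
$\psi=z^ne^{-P_-f}$ satisfy (ii).
\end{proof}

By (i) and the triangle inequality, $|z_j-\tau_j|\lesssim\dist(z_j,\T)$. We may
thus fix the aperture $A$ so that $z_j\in\Gamma(\tau_j)$ for every $j$ and every
$\lambda\in V\setminus\sigma$.

\section{An estimate for the functional calculus}\label{sec:resolvent}

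\subsection{Comparison of two resolvents}
Given $u\in H^p$ and $v\in L^q$, set
\[
\Delta(\lambda)=\ps{(T_F-\lambda)^{-1}u-\frac u{F-\lambda},\,v},
\qquad\lambda\notin\sigma.
\]
We keep the notation of Section \ref{sec:factor}. The next proposition bounds
$\Delta$ by an integrable function of the coordinate $x(\lambda)$ alone, however
close $\lambda$ is to the curve.

\begin{proposition}\label{prop:resolvent}
There is a function $W\colon x(V)\to[0,\infty]$ such that
\[
\int_{x(V)}W(s)\dd s\lesssim\|u\|_p\|v\|_q
\qquad\text{and}\qquad
|\Delta(\lambda)|\le W(x(\lambda))\ \text{ for all }\lambda\in V\setminus\sigma.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: a formula for $\Delta$.}
Let $y=(T_F-\lambda)^{-1}u$ and $h=(F-\lambda)y-u$, so that $P_+h=0$. By
Lemma \ref{lem:factor}, $R=P_+(\psi h)$ is a polynomial of degree less than $n$
(it is zero if $n=0$), and
\[
\psi h=Qy/\varphi-\psi u.
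\]
The function $Qy/\varphi$ belongs to $H^p$ and vanishes at the $n$ points $z_k$
which lie in $\D$. Applying $P_-$, and then $P_+$, to this identity gives
\[
\psi h=R-P_-(\psi u)\qquad\text{and}\qquad
R(z_k)=-\mathcal C(\psi u)(z_k)\quad\text{for }z_k\in\D.
\]
The points $z_k$ are separated, so Lagrange interpolation and
Lemma \ref{lem:cauchy} yield
\[
\|R\|_{C^\eps}\lesssim U:=\sum_{k=1}^Nu^*(\tau_k).
\]
Now $y-u/(F-\lambda)=h/(F-\lambda)=\varphi\psi h/Q$. Expanding $1/Q$ in partial
fractions, we obtain
\[
\Delta(\lambda)=\sum_{j=1}^N\frac{\Delta_j}{Q'(z_j)},\qquad\text{where}\quad
\Delta_j=\ps{\frac{R-P_-(\psi u)}{z-z_j},\,\varphi v},
\]
and $|Q'(z_j)|\gtrsim1$ by \eqref{eq:separation}.

\par\smallskip
\textbf{Step 2: a bound for $\Delta_j$.}
Put
\[
u_j=\frac{\psi-\psi(\tau_j)}{z-z_j}\,u\in L^p\qquad\text{and}\qquad
c_j=\widehat{u_j}(-1).
\]
By Lemma \ref{lem:factor}, $|u_j|\lesssim|z-\tau_j|^{\eps-1}|u|$, and in particular
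$|c_j|\lesssim\mathcal Iu(\tau_j)\le U$. Since $P_-u=0$, we have
\[
P_-(\psi u)=P_-\big((z-z_j)u_j\big)=(z-z_j)P_-u_j-c_j.
\]
By \eqref{eq:bracket}, it follows that
\[
\Delta_j=\mathcal C\big((R+c_j)\varphi v\big)(z_j)-\ps{u_j,P_+(\varphi v)}.
\]
The two assertions of Lemma \ref{lem:cauchy} bound these two terms by constant
multiples of $Uv^*(\tau_j)$ and $\mathcal I(uv^*)(\tau_j)$ respectively. Thus
\[
|\Delta(\lambda)|\lesssim
\sum_{j,k=1}^Nu^*(\tau_k)\,v^*(\tau_j)+\sum_{j=1}^N\mathcal I(uv^*)(\tau_j).
\]
The right-hand side depends only on $s=x(\lambda)$. By H\"older's inequality, the
changes of variable $s\mapsto\tau_j(s)$ and \eqref{eq:maximal}, its integral over
$x(V)$ is
\[
\lesssim\|u^*\|_p\|v^*\|_q+\|uv^*\|_1\lesssim\|u\|_p\|v\|_q.\qedhere
\]
\end{proof}

\subsection{Integration around the spectrum}
We now average this estimate over a thin shell around $\sigma$.

\ThDomination*

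\begin{proof}
Let $g\in\Hol(\sigma)$. For small $\delta>0$, set
$\Sigma_\delta=\{\lambda\,;\ 0<\dist(\lambda,\sigma)<\delta\}$. Choose a smooth
function $\chi$, equal to $1$ near $\sigma$ and supported in
$\sigma\cup\Sigma_\delta$, such that $|\dbar\chi|\le C_0/\delta$ with $C_0$ an
absolute constant. The Cauchy--Green formula for $\chi g$ gives
$g=\mathcal K(g\,\dbar\chi)$ near $\sigma$. Hence
\[
g(T_F)=\frac1\pi\int g(\lambda)\,\dbar\chi(\lambda)\,(T_F-\lambda)^{-1}\dd S(\lambda),
\]
and the same formula holds with $F(z)$, $z\in\T$, in place of $T_F$. Subtracting,
we get
\begin{equation}\label{eq:shell}
|\ps{g(T_F)u,v}|\le\int_\T|g\circ F|\,|uv|\dd m
+\frac{C_0}{\pi\delta}\int_{\Sigma_\delta}|g\Delta|\dd S.
\end{equation}

Cover $F(\T)$ by finitely many disks $V$ of the kind constructed in
Section \ref{sec:factor}. Since $\partial\sigma\subseteq F(\T)$, they cover
$\Sigma_\delta$ when $\delta$ is small. Let $V$ be one of them, and let
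$\lambda\in\Sigma_\delta\cap V$. There is $z\in\T$ with $|F(z)-\lambda|<\delta$. For
small $\delta$, \eqref{eq:separation} forces $z\in J_j$ for some $j$, and then
$c|z-\tau_j|<\delta$ by \eqref{eq:arcs}. So $|\lambda-F(\tau_j)|\le M\delta$, where
$M$ is independent of $\lambda$ and $\delta$.

Thus, on each line $x(\lambda)=s$, the set $\Sigma_\delta\cap V$ is covered by $N$
segments of length $2M\delta$ centered at the points $F(\tau_j(s))$. By
Proposition \ref{prop:resolvent}, Fubini's theorem and the uniform continuity of
$g$ near $\sigma$,
\[
\limsup_{\delta\to0}\frac1\delta\int_{\Sigma_\delta\cap V}|g\Delta|\dd S
\le2M\sum_{j=1}^N\int_{x(V)}|g(F(\tau_j(s)))|\,W(s)\dd s.
\]
After the changes of variable $\tau=\tau_j(s)$, the right-hand side becomes
$\int_\T|g\circ F|\,\omega_V\dd m$, where $\omega_V\ge0$ does not depend on $g$ and
$\|\omega_V\|_1=2MN\int W\lesssim\|u\|_p\|v\|_q$. Letting $\delta\to0$ in
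\eqref{eq:shell} proves the theorem, with
$\omega=|uv|+\frac{C_0}\pi\sum_V\omega_V$.
\end{proof}

\section{Construction of the semigroup}\label{sec:semigroup}

\subsection{Functions with finitely many singular points}
Let $E\subset\C$ be a finite set. We denote by $\mathcal A_E$ the algebra of those
functions on $\sigma\setminus E$ which extend to a bounded analytic function on some
open set containing $\sigma\setminus E$. We say that $g_n\to g$ \emph{boundedly} if
the functions $g_n$ are uniformly bounded on $\sigma\setminus E$ and converge to $g$
at every point of this set.

\begin{lemma}\label{lem:approx}
For every $g\in\mathcal A_E$ there are functions $g_n\in\Hol(\sigma)$ such that
$g_n\to g$ boundedly.
\end{lemma}

\begin{proof}
Let $g$ be bounded and analytic on an open set $\Omega\supseteq\sigma\setminus E$,
and extend it by $0$ outside $\Omega$. Take smooth functions
$\chi_n\colon\C\to[0,1]$, equal to $0$ near $E$ and to $1$ outside the
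$1/n$-neighborhood $E_n$ of $E$, with $\|\dbar\chi_n\|_\infty=O(n)$. The function
\[
g_n=\chi_ng-\mathcal K(g\,\dbar\chi_n)
\]
satisfies $\dbar g_n=0$ on $\Omega$ and near $E$, so it belongs to $\Hol(\sigma)$.
Moreover,
\[
|\mathcal K(g\,\dbar\chi_n)(\mu)|\le Cn\int_{E_n}\frac{\mathrm dS(\lambda)}{|\mu-\lambda|},
\]
which is $O(1)$ uniformly in $\mu$, and $O(1/n)$ for each fixed $\mu\notin E$.
\end{proof}

\begin{proposition}\label{prop:calculus}
The Dunford calculus of $T_F$ extends to an algebra homomorphism $g\mapsto g(T_F)$
from $\mathcal A_E$ into $\mathcal B(H^p)$. If $g_n\to g$ boundedly in
$\mathcal A_E$, then $g_n(T_F)\to g(T_F)$ in the weak operator topology.
\end{proposition}

\begin{proof}
Let $g\in\mathcal A_E$, and take $(g_n)$ as in Lemma \ref{lem:approx}. The set
$F^{-1}(E)$ is finite, so $g_n\circ F\to g\circ F$ almost everywhere. By
Theorem \ref{Th:domination} and dominated convergence, the sequence $(g_n(T_F))$ is
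bounded, and Cauchy for the weak operator topology. Since $H^p$ is reflexive, it
has a limit, which we call $g(T_F)$. The same argument shows that this limit does
not depend on the sequence $(g_n)$. It is linear in $g$, and it still satisfies the
inequality of Theorem \ref{Th:domination}. Dominated convergence now gives the
second assertion.

Let $g,h\in\mathcal A_E$, with approximating sequences $(g_n)$ and $(h_k)$ in
$\Hol(\sigma)$. In the identity $(g_nh_k)(T_F)=g_n(T_F)h_k(T_F)$, let first
$n\to\infty$ and then $k\to\infty$. This gives $(gh)(T_F)=g(T_F)h(T_F)$.
\end{proof}

\subsection{A logarithm, and the embedding}
Assumption (A2) and the position of $0$ are used only in the following lemma.

\begin{lemma}\label{lem:log}
Under the hypotheses of Theorem \ref{Th:embedding}, let $E=\mathcal O\cup\{0\}$. There
is an analytic branch $L$ of the logarithm on a bounded open set containing
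$\sigma\setminus E$.
\end{lemma}

\begin{proof}
A closed curve in $\inter\sigma$ misses an unbounded connected set containing $0$,
so it does not wind around $0$. Hence there is an analytic branch $L$ of the
logarithm on $\inter\sigma$.

Let $\mu\in\partial\sigma\setminus E$. This point has exactly one preimage under $F$.
So in a small open rectangle around $\mu$ which avoids $0$, the curve $F(\T)$ is a
$C^1$ graph, traversed once. It cuts the rectangle into two connected pieces, on
which the values of $\w_F$ differ by $1$. One piece therefore lies in
$\inter\sigma$ and, as $\mu\in\partial\sigma$, the other one is disjoint from
$\sigma$. On the first piece, $L$ agrees with a branch of the logarithm defined on
the whole rectangle. Thus $L$ extends continuously to $\sigma\setminus E$.

For each $\mu\in\sigma\setminus E$, choose $0<r_\mu<|\mu|/2$ so small that $L$ agrees
on $D(\mu,2r_\mu)\cap(\sigma\setminus E)$ with a branch $L_\mu$ of the logarithm on
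the disk $D(\mu,2r_\mu)$. If $D(\mu,r_\mu)$ meets $D(\nu,r_\nu)$ and
$r_\nu\le r_\mu$, then $\nu\in D(\mu,2r_\mu)$ and $L_\mu(\nu)=L(\nu)=L_\nu(\nu)$. So
$L_\mu=L_\nu$ on the convex set where both are defined. These branches therefore
define an analytic function on $\bigcup_\mu D(\mu,r_\mu)$.
\end{proof}

\ThEmbedding*

\begin{proof}
Take $E$ and $L$ as in Lemma \ref{lem:log}, and set $g_t=e^{tL}$ for $t\ge0$. Since
$|g_t(\lambda)|=|\lambda|^t$, we have $g_t\in\mathcal A_E$, and $g_{t_n}\to g_t$
boundedly whenever $t_n\to t$ in $[0,\infty)$. By Proposition \ref{prop:calculus},
the operators $T_t=g_t(T_F)$ satisfy $T_0=I$, $T_1=T_F$ and $T_{t+s}=T_tT_s$, and
they depend continuously on $t$ in the weak operator topology. By
Theorem \ref{th:weak}, they form a $C_0$-semigroup.
\end{proof}

\begin{remark}
The necessary conditions for embeddability in \cite[Section 5]{FGOY} come from a
computation of kernels, and do not use the model. Combined with
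Theorem \ref{Th:embedding}, they give a model-free proof of the characterization
obtained there: under (H1), (H2) and (H3bis), if $\C\setminus\inter\sigma$ is
connected and $0\notin\mathcal O$, then $T_F$ is embeddable exactly when
$0\notin\inter\sigma$. We do not reprove the results of \cite{FGOY} on the
multipliers of the model space, on the commutant, or on the figure-eight curve.
\end{remark}

\end{document}
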